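\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\title{A Sharp Higher Order Sobolev--Lorentz Inequality in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let \( m \geq 2 \) be an integer, let \( 1<p<\infty \), and let \( |\nabla^m u| \) be the Euclidean norm of the tensor of all \( m \)th derivatives of \( u \). In every sufficiently large dimension \( n \), we determine the best constant \( K \) in the optimal form of the Sobolev inequality on \( \bbR^n \),
\[ \norm{u}_{p^\#,p} \leq K \norm{\nabla^m u}_p , \]
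where \( p^\# = \frac{np}{n-mp} \) and the left hand side is a Lorentz norm. The constant is explicit. We then prove that on every closed \( n \)-dimensional Riemannian manifold, whatever its curvature,
\[ \norm{u}_{p^\#,p}^p \leq K^p \norm{\nabla^m u}_p^p + B \norm{u}_1^p \]
for some \( B \) and the same sharp \( K \). The Euclidean result extends the theorem of Alvino \cite{alvino}, which is the case \( m=1 \), to derivatives of any order.
\end{abstract}
\maketitle

\section{Introduction}

Sobolev's inequality controls a function \( u \) on \( \bbR^n \) by the \( L^p \) norm of
\[ |\nabla^m u| = \Big( \sum_{i_1,\dots,i_m} (\partial_{i_1}\cdots\partial_{i_m} u)^2 \Big)^{1/2}. \]
Assume \( 1<p<\frac nm \) and set \( p^\# = \frac{np}{n-mp} \). By O'Neil \cite{oneil} and Peetre \cite{peetre}, \( \norm{\nabla^m u}_p \) controls not only \( \norm{u}_{p^\#} \) but the stronger Lorentz norm
\[ \norm{u}_{p^\#,p} = \Big( \int_0^\infty u^*(t)^p \, t^{\frac{p}{p^\#}-1} dt \Big)^{1/p}, \]
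where \( u^* \) is the decreasing rearrangement of \( |u| \). No smaller rearrangement invariant target is possible, see Edmunds-Kerman-Pick \cite{ekp}. For \( m=1 \), the best constants were found by Aubin \cite{aubin} and Talenti \cite{talenti} for the Lebesgue norm and by Alvino \cite{alvino} for the Lorentz norm. For \( p=2 \), integration by parts replaces \( \nabla^m \) with \( \Delta^{m/2} \), which can be treated by symmetrization, see Lieb \cite{lieb}, Swanson \cite{swanson}, and Farkas-Kaj\'ant\'o \cite{fk}. When \( p \neq 2 \) this replacement changes the norm, and symmetrization does not preserve \( W^{m,p} \). Best constants for the full derivative of arbitrary order have been obtained at the limiting exponent \( p=\frac nm \) by Shafrir \cite{shafrir}, Shafrir-Spector \cite{ss}, and Roychowdhury-Spector \cite{rs}. To our knowledge, neither the Lebesgue nor the Lorentz constant was known in any case with \( m\geq3 \), \( 1<p<\frac nm \), and \( p \neq 2 \).

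Let \( \omega_n \) be the volume of the unit ball, let \( (a)_l = a(a+1)\cdots(a+l-1) \), and let \( \alpha = \frac np - m \). We define \( K(m,n,p) = \omega_n^{-m/n}\Lambda^{-1} \), where
\begin{equation}\label{Lambda} \Lambda^2 = \sum_{l=0}^{\lfloor m/2 \rfloor} \frac{4^l \, m!}{(m-2l)!\, l!} \Big(\frac{n-1}{2}\Big)_l \Big(\frac{\alpha}{2}\Big)_l^2 (\alpha+2l)_{m-2l}^2 . \end{equation}
The number \( \Lambda \) is the value of \( \big|\nabla^m |x|^{-\alpha}\big| \) on the unit sphere. Norms of this type were computed by Morii-Sato-Sawano \cite{mss}.

\begin{theorem}\label{thm1}
Let \( m \geq 2 \) and \( 1<p<\infty \). There exists \( n_0 = n_0(m,p) \) such that for all \( n \geq n_0 \) and all \( u \in C_c^\infty(\bbR^n) \),
\begin{equation}\label{euclid} \norm{u}_{p^\#,p} \leq K(m,n,p) \norm{\nabla^m u}_p . \end{equation}
The constant \( K(m,n,p) \) is the best possible.
\end{theorem}

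On a closed manifold, Aubin \cite{aubin} asked whether the Euclidean constant itself is admissible once a lower order term is added. For the Lebesgue norm and \( m=1 \), this was answered by Hebey-Vaugon \cite{hv} when \( p=2 \) and by Druet \cite{druetbest} and Aubin-Li \cite{aubinli} for general \( p \). For \( p=2 \) it was answered by Hebey \cite{hebey} when \( m=2 \) and by Zeitler \cite{zeitler} and Carletti \cite{carletti} for all \( m \). In these results curvature restricts the form of the inequality. Already for \( m=1 \), a point of positive scalar curvature rules out the inequality between \( p \)th powers when \( 2<p<\sqrt n \) \cite{druetorder}, and rules out an \( L^1 \) remainder when \( p=2 \) and \( n\geq4 \) \cite{dhv}. See Carletti-Robert \cite{cr} for \( L^2 \) remainders in higher order. For the Lorentz norm there is no such restriction.

\begin{theorem}\label{thm2}
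Let \( m \geq 2 \), \( 1<p<\infty \), and let \( (M,g) \) be a closed Riemannian manifold of dimension \( n \geq n_0(m,p) \). There exists \( B \), depending only on \( (M,g) \), \( m \), and \( p \), such that for all \( u \in W^{m,p}(M) \),
\begin{equation}\label{manifold} \norm{u}_{p^\#,p}^p \leq K(m,n,p)^p \int_M |\nabla^m u|^p dv_g + B \norm{u}_1^p . \end{equation}
If \( K(m,n,p) \) is replaced by a smaller number, then \eqref{manifold} fails for every \( B \).
\end{theorem}

\begin{remark}
We do not compute \( n_0 \), and our method does not decide whether \eqref{euclid} holds for every \( n>mp \). Nor does it give the best constant for the Lebesgue norm \( \norm{u}_{p^\#} \).
\end{remark}

We prove Theorem \ref{thm1} in Section 2 and Theorem \ref{thm2} in Section 3. Instead of rearranging \( u \), we apply the isoperimetric inequality to the level sets of a single scalar function \( w \) built from \( u, \nabla u, \dots, \nabla^{m-1}u \). These derivatives are weighted by powers of a length, which is in turn determined by the volumes of the level sets of \( w \). This reduces \eqref{euclid} to an algebraic inequality on the space of \( m \)-jets, to which we may add divergences. The use of the coarea formula goes back to Federer-Fleming \cite{ff} and Maz'ya \cite{mazya}, and the addition of divergences is the classical method of null Lagrangians.

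We note where the dimension enters. Iterating Kato's inequality \( |\nabla|\nabla^k u|| \leq |\nabla^{k+1}u| \) gives an algebraic inequality which sees only the term \( l=0 \) of \eqref{Lambda}. The other terms come from traces of \( \nabla^m u \). After normalization, each trace is the divergence of a vector field of size \( n^{-1/2} \), up to an error of the same size. These fields provide enough parameters to make the algebraic inequality exactly sharp at the jet of \( |x|^{-\alpha} \), and for large \( n \) they are too small to destroy it elsewhere. Appendix A contains the tensor computations, the estimates which are uniform in \( n \), and the construction of \( w \).

\section{Proof of Theorem \ref{thm1}}

Throughout we write
\[ K = K(m,n,p), \qquad s = mp, \qquad \tau_* = \frac{1}{n-s} = \frac{1}{p\alpha}. \]
In this section the constants \( c,C>0 \), and those implied by \( O(\cdot) \), depend only on \( m \) and \( p \). In particular they do not depend on \( n \), which is assumed to be large. All tensors carry the Euclidean (Hilbert-Schmidt) norm.

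Let \( \mathcal J = \bigoplus_{k=0}^m \Sym^k(\bbR^n) \) be the space of jets \( J = (J_0,\dots,J_m) \), and write \( J' = (J_0,\dots,J_{m-1}) \). For a \( C^1 \) function \( \phi \) of \( J' \), we define a vector \( D\phi(J) \in \bbR^n \) and a scalar \( E\phi(J') \) by
\[ \langle D\phi, h \rangle = d\phi(J')\big[ (J_{k+1}(h,\cdot))_{0\leq k<m} \big], \qquad E\phi = d\phi(J')\big[ (kJ_k)_{0\leq k<m} \big]. \]
For an \( \bbR^n \)-valued function \( Y \) of \( J' \), we let \( \Div Y = \sum_i (DY_i)_i \). To a smooth function \( u \), a point \( x \), and a length \( r \) we associate the jet
\begin{equation}\label{jet} J_k(x,r) = \Big(-\frac r\alpha\Big)^k \nabla^k u(x), \qquad 0 \leq k \leq m. \end{equation}
On functions of this jet, \( D \), \( \Div \), and \( E \) act as \( -\frac r\alpha \nabla_x \), \( -\frac r\alpha \dv_x \), and \( r\partial_r \).

Fix a unit vector \( e \). Let \( H = (1,e,e^{\otimes 2},\dots,e^{\otimes m}) \), and let \( \bar J \) be the jet \eqref{jet} of \( |x|^{-\alpha} \) at \( x=e \), \( r=1 \). Both lie in the affine subspace
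\[ \mathcal S = \{ J \in \mathcal J : J_0 = 1, \ J_1 \in \bbR e \}, \]
and Lemma \ref{A1} gives
\begin{equation}\label{close} |\bar J - H| \leq Cn^{-1/2}, \qquad |\bar J_m| = \alpha^{-m}\Lambda . \end{equation}

\subsection{Pointwise Analysis}

We start from the functions
\[ \Psi^0 = \frac1p \sum_{k=0}^{m-1} |J_k|^p, \qquad L^0 = \frac1p |J_m|^p - \frac1p |J_0|^p + p\Psi^0 - |D\Psi^0| . \]
We have \( D\Psi^0(H) = me \) and \( L^0(H)=0 \).

\medskip
\textbf{Step 1:} The function \( L^0 \) has the following two properties.
\begin{enumerate}[(i)]
\item There is \( c_0=c_0(m,p)>0 \) such that \( L^0(J) \geq c_0|J-H|^2 \) whenever \( J \in \mathcal S \) and \( |J-H| \leq \frac12 \).
\item For each \( \delta>0 \) there is \( \eta = \eta(\delta,m,p)>0 \) such that if \( L^0(J) < \eta|J|^p \), then \( J_0 \neq 0 \) and some rotation of \( J/J_0 \) lies in \( \mathcal S \), within distance \( \delta \) of \( H \).
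\end{enumerate}

Choose a unit vector \( \theta \) with \( |D\Psi^0| = \langle D\Psi^0,\theta\rangle \). Then
\[ L^0 = \sum_{k=0}^{m-1} \mathcal R(J_{k+1}, \theta\otimes J_k), \qquad \mathcal R(a,b) = \frac1p|a|^p + \frac{p-1}{p}|b|^p - |b|^{p-2}\langle a,b\rangle . \]
The standard inequality \( \mathcal R(a,b) \geq c(|a|+|b|)^{p-2}|a-b|^2 \) involves only two vectors, so its constant is independent of the dimension. Also, for any vector \( b \neq 0 \),
\begin{equation}\label{direction} \big| \theta - b/|b| \big| \leq 2|\theta - b| . \end{equation}
In the situation of (i) we obtain \( |J_{k+1}-\theta\otimes J_k|^2 \leq CL^0 \) for each \( k \). By \eqref{direction} with \( b=J_1 \) we have \( |\theta-e|^2 \leq CL^0 \), and (i) follows by induction on \( k \). In the situation of (ii), let \( \eta' = \eta^{1/\max(p,2)} \). We obtain \( |J_{k+1}-\theta\otimes J_k| \leq C\eta'|J| \), and so \( |J_k - J_0\theta^{\otimes k}| \leq C\eta'|J| \) for each \( k \). For small \( \eta \) this forces \( |J| \leq C|J_0| \). We rotate \( J_1/J_0 \) onto a positive multiple of \( e \) and conclude by \eqref{direction}.

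\medskip
We now introduce a family of corrections. Fix \( \chi_0 \in C_c^\infty((\frac14,3m)) \) equal to \( 1 \) on \( [\frac12,2m] \), and let \( \chi = \chi_0\big(J_0^{-2}\sum_{k=1}^{m-1}|J_k|^2\big) \), so that \( \chi=1 \) near \( H \). We define
\begin{align*}
\Psi_k &= \chi\, |J_0|^p J_0^{-k-1}\, J_k(J_1,\dots,J_1), && 0 \leq k \leq m-1, \\
Y_{k,l} &= \chi\, |J_0|^p J_0^{2l-k-1}\, n^{-l/2} (\tr^{l-1}J_{k-1})(\,\cdot\,,J_1,\dots,J_1), && 2 \leq 2l \leq k \leq m,
\end{align*}
both extended by zero where \( J_0=0 \). In \( Y_{k,l} \) the vector \( J_1 \) is inserted \( k-2l \) times, so \( Y_{k,l} \) is a vector. For a small parameter \( \beta = (\lambda,(\beta_k),(\beta_{k,l})) \) and \( 0\leq\tau\leq1 \), we set
\[ \Psi = \Psi^0 + \sum_k \beta_k\Psi_k, \qquad Y = \sum_{k,l}\beta_{k,l}Y_{k,l}, \]
\[ \xi = \frac{D\Psi}{1+\tau E\Psi/\Psi}, \qquad \mathcal N = \Div Y - \frac{\tau}{\Psi}\big\langle EY+(1-s)Y, \xi \big\rangle , \]
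with \( \xi=0 \) and \( \mathcal N=0 \) when \( J'=0 \), and finally
\[ F(J,\tau,\beta) = \frac1p|J_m|^p - \frac{1+\lambda}{p}|J_0|^p + p\Psi - |\xi| + \mathcal N . \]
Then \( F(J,0,0) = L^0(J) \). The functions \( F \), \( \Psi \), and \( |\xi| \) are \( O(n) \)-invariant, even, and homogeneous of degree \( p \) in \( J \), and \( Y \) is \( O(n) \)-equivariant. The estimates we need for them are collected in Lemma \ref{A2}.

The definitions of \( \xi \) and \( \mathcal N \) come from the chain rule. Suppose \( w \) and \( \rho \) are positive locally Lipschitz functions on an open set, \( J = J(x,\rho(x)) \), and
\[ w = \Psi(J'), \qquad \frac{\nabla\rho}{\rho} = -\tau\frac{\nabla w}{w}, \]
where \( \tau \) may depend on \( x \). Then \( \nabla w = -\frac\alpha\rho D\Psi - \tau\frac{E\Psi}{\Psi}\nabla w \). Solving for \( \nabla w \) and then differentiating \( \rho^{1-s}Y(J') \) gives, almost everywhere,
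\begin{equation}\label{chain} \nabla w = -\frac\alpha\rho\,\xi, \qquad \dv\big(\rho^{1-s}Y(J')\big) = -\alpha\rho^{-s}\mathcal N . \end{equation}

\medskip
\textbf{Step 2:} There exists \( \beta = O(n^{-1/2}) \) such that
\begin{equation}\label{critical} d_JF(\bar J,\tau_*,\beta) = 0, \qquad F(\bar J,\tau_*,\beta) = 0, \qquad 1+\lambda = \alpha^{-s}\Lambda^p . \end{equation}

Let \( \mathcal Z \subset \mathcal J \) be the subspace fixed by the stabilizer \( O(n-1) \) of \( e \). It contains \( H \) and \( \bar J \). By Lemma \ref{A1} it has the orthonormal coordinates \( z_{k,l} = \langle J_k, T_{k,l}\rangle/|T_{k,l}| \), \( 0\leq 2l\leq k\leq m \). Their number depends only on \( m \) and equals the number of components of \( \beta \). By invariance, the gradient of \( F \) at \( \bar J \) belongs to \( \mathcal Z \). The first equation of \eqref{critical} is therefore the square system \( \mathcal G(\beta)=0 \), where
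\[ \mathcal G(\beta) = d_JF(\bar J,\tau_*,\beta)\big|_{\mathcal Z} . \]
Since \( L^0\geq0 \) vanishes at \( H \), we have \( dL^0(H)=0 \). Hence \eqref{close} and Lemma \ref{A2} give
\[ \mathcal G(0) = O(n^{-1/2}), \qquad d\mathcal G(0) = A + O(n^{-1/2}), \qquad d^2\mathcal G = O(1), \]
where \( A = \partial_\beta d_JF(H,0,0)|_{\mathcal Z} \).

We compute the columns of \( A \), writing \( z_k = z_{k,0} = J_k(e,\dots,e) \). The column of \( \lambda \) is \( -dz_0 \). On \( \mathcal Z \) near \( H \), the vector \( D\Psi^0 \) is a positive multiple of \( e \) and \( \Psi_k = z_0^{p-k-1}z_kz_1^k \). Thus at \( \tau=0 \), \( \beta=0 \),
\[ \partial_{\beta_k}F = p\Psi_k - \langle D\Psi_k,e\rangle = p\Psi_k - \sum_{i=0}^k z_{i+1}\frac{\partial\Psi_k}{\partial z_i}. \]
The column of \( \beta_k \) is therefore a combination of \( dz_0,\dots,dz_{k+1} \) with coefficients independent of \( n \). The coefficient of \( dz_{k+1} \) is \( -p \) if \( k=0 \), \( -2 \) if \( k=1 \), and \( -1 \) if \( k\geq2 \).

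Next, \( \partial_{\beta_{k,l}}F = \Div Y_{k,l} \) at \( \tau=0 \). We use Lemma \ref{A2}(iv), the identity \( \tr^l e^{\otimes k} = e^{\otimes(k-2l)} \), and \( \mathrm{Id} = P + e\otimes e \), where \( P \) is the projection onto \( e^\perp \) and \( |P|\leq\sqrt n \). Up to an error \( O(n^{-1/2}) \), the column of \( \beta_{k,l} \) is the linear form
\[ J \mapsto n^{-l/2}\langle J_k, e^{\otimes(k-2l)}\otimes P^{\otimes l}\rangle = n^{-l/2}|T_{k,l}|\,z_{k,l}. \]
By Lemma \ref{A1}, \( n^{-l/2}|T_{k,l}| \) has a positive limit as \( n\to\infty \). Hence \( A \) converges to a triangular matrix with nonzero diagonal, and \( d\mathcal G(0)^{-1}=O(1) \). It follows that \( \beta\mapsto\beta - d\mathcal G(0)^{-1}\mathcal G(\beta) \) is a contraction of a ball of radius \( Cn^{-1/2} \) into itself. Its fixed point solves \( \mathcal G(\beta)=0 \).

The second equation of \eqref{critical} follows from the first by homogeneity. For the third, let \( \Psi_* = \Psi(\bar J') \) and apply \eqref{chain} to \( u=|x|^{-\alpha} \) and \( \rho=|x| \). Then \( w = \Psi_*|x|^{-p\alpha} \) and \( \tau=\tau_* \). By equivariance, \( \rho^{1-s}Y(J') \) is a constant multiple of the divergence free field \( x/|x|^n \). Hence
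\begin{equation}\label{model} |\xi| = p\Psi_* \quad\text{and}\quad \mathcal N=0 \quad \text{at } (\bar J,\tau_*). \end{equation}
Therefore \( 0 = pF(\bar J,\tau_*,\beta) = |\bar J_m|^p-(1+\lambda) \), and \eqref{close} completes Step 2.

\medskip
From now on \( \beta \) is fixed. We write \( \zeta = \tau-\tau_* \) and define
\[ L(J,\tau) = F(J,\tau,\beta) - \zeta\big(a|\xi| + p\Psi\big), \]
where the number \( a \) is chosen so that \( \partial_\tau L(\bar J,\tau_*)=0 \). By \eqref{model} this means \( (a+1)p\Psi_* = \partial_\tau F(\bar J,\tau_*,\beta) \). At \( (H,0,0) \) we have \( \partial_\tau F = |D\Psi^0|\,E\Psi^0/\Psi^0 = \frac12 pm(m-1) \). Thus
\begin{equation}\label{avalue} p\Psi_* = m+O(n^{-1/2}), \qquad a = \frac{p(m-1)}{2}-1+O(n^{-1/2}). \end{equation}

\medskip
\textbf{Step 3:} There exist \( c_1,C_1,\epsilon_0>0 \), depending only on \( m \) and \( p \), such that for all \( J\in\mathcal J \) and \( 0\leq\tau\leq\epsilon_0 \),
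\begin{equation}\label{pointwise} L + C_1\zeta^2p\Psi \geq c_1Q, \qquad Q = \frac{(\Psi_*|J_0|^p-\Psi)^2}{\Psi} + \big(|J_m|^p-C_1\Psi\big)_+ . \end{equation}
Here the quotient is understood to be zero when \( J'=0 \).

By Step 1(i), the Hessian of \( L^0|_{\mathcal S} \) at \( H \) is at least \( 2c_0 \). By Lemma \ref{A2}(iii) there is \( \delta=\delta(m,p)>0 \) such that, for large \( n \), the Hessian of \( L(\cdot,\tau_*)|_{\mathcal S} \) is at least \( c_0 \) on the convex set \( \mathcal U = \{J\in\mathcal S : |J-H|\leq\delta\} \). This set contains \( \bar J \), so \eqref{critical} gives
\[ L(J,\tau_*) \geq \frac{c_0}{2}|J-\bar J|^2 \quad \text{on } \mathcal U. \]
By the choice of \( a \), we also have \( |\partial_\tau L(J,\tau_*)| \leq C|J-\bar J| \) on \( \mathcal U \). For small \( \epsilon_0 \), Taylor's formula in \( \tau \) then yields
\[ L(J,\tau) \geq \frac{c_0}{2}|J-\bar J|^2 - C|\zeta||J-\bar J| - C\zeta^2 \geq \frac{c_0}{4}|J-\bar J|^2 - C\zeta^2 . \]
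On \( \mathcal U \) we have \( J_0=1 \), \( \Psi\geq c \), \( |J_m|\leq C \), and \( |\Psi-\Psi_*|\leq C|J-\bar J| \). This proves \eqref{pointwise} on \( \mathcal U \) for large \( C_1 \) and small \( c_1 \).

Let \( \eta \) correspond to \( \delta \) as in Step 1(ii). By invariance and homogeneity, \eqref{pointwise} holds whenever \( L^0(J)<\eta|J|^p \). For all other \( J \), Lemma \ref{A2}(i) and (ii) give \( Q\leq C|J|^p \) and
\[ L(J,\tau) \geq \big(\eta - C\epsilon_0 - Cn^{-1/2}\big)|J|^p \geq \frac\eta2|J|^p \]
once \( \epsilon_0 \) is small and \( n \) is large. Decreasing \( c_1 \) completes Step 3.

\subsection{Main Argument}

Let \( \epsilon\in(0,\epsilon_0] \) be a small number, to be chosen depending only on \( m \) and \( p \). We take \( n \) so large that \( \tau_*<\epsilon \). Let \( u\in C_c^\infty(\bbR^n) \) be nonzero, and let \( \omega_nR^n \) be the volume of its support. We apply Lemma \ref{A3} to
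\[ G(x,r) = \Psi(J'(x,r)), \]
which satisfies its assumptions by Lemma \ref{A2}(i). We obtain a function \( w \) on \( \bbR^n \) and functions \( \sigma \) and \( \tau \) of \( t>0 \), with \( t\sigma'=-\tau\sigma \). Let \( \rho=\sigma(w) \) on \( \{w>0\} \) and \( \rho=R \) elsewhere. In integrals with respect to \( dx \), all quantities of Section 2.1 are evaluated at \( J=J(x,\rho(x)) \) and \( \tau=\tau(w(x)) \), where \( \tau(0)=\epsilon \). In particular \( \Psi=w \). We also set
\[ V(t) = |\{w\geq t\}|, \qquad V_\sigma = \omega_n\sigma^n, \qquad W=V_\sigma-V, \]
\[ d\mu = n\sigma^{-s}V_\sigma\,dt, \qquad \mathcal W = \int_0^\infty\sigma^{-s}W dt . \]
By Lemma \ref{A3}, \( W\geq0 \), and both \( W \) and \( dW \) vanish on \( \{\tau<\epsilon\} \). For large \( t \), \( \sigma \) is a multiple of \( t^{-\epsilon} \), and \( \epsilon(n-s)>1 \). So \( \mu \) is a finite measure, and no boundary terms appear in the integrations by parts below. Integrating \( (t\sigma^{n-s})' = -(n-s)\zeta\sigma^{n-s} \) gives
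\begin{equation}\label{meanzero} \int\zeta\,d\mu = 0 . \end{equation}

The identities \eqref{chain} hold on \( \{w>0\} \). On this set \( \rho \) lies between two positive constants and \( w\nabla\rho \) is bounded, while \( |Y|+|EY|\leq Cw \) everywhere. Hence \( \rho^{1-s}Y(J') \) is a compactly supported Lipschitz field vanishing on \( \{w=0\} \), and \( \int\rho^{-s}\mathcal N dx=0 \). Let \( v=\Psi_*|u|^p \) and \( h(\zeta)=1-\zeta+C_1\zeta^2 \). Multiplying \eqref{pointwise} by \( \rho^{-s} \) and integrating, we obtain
\begin{equation}\label{integrated} \frac{1}{p\alpha^s}\norm{\nabla^mu}_p^p \geq \frac{1+\lambda}{p\Psi_*}\int\rho^{-s}v\,dx + \mathcal I + c_1\int\rho^{-s}Q\,dx, \end{equation}
where
\[ \mathcal I = \int\rho^{-s}(1+a\zeta)|\xi|\,dx - p\int\rho^{-s}h(\zeta)w\,dx . \]

We first estimate \( \mathcal I \). Since \( V\leq\omega_n\sigma^n \), the isoperimetric inequality gives, for almost every \( t \),
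\begin{equation}\label{iso} \mathrm{Per}(\{w>t\}) \geq n\omega_n^{1/n}V^{1-1/n} \geq \frac{nV}{\sigma}. \end{equation}
Write \( \zeta_\epsilon=\epsilon-\tau_* \). For small \( \epsilon \) we have \( 1+a\zeta>0 \), so \eqref{chain}, the coarea formula, and \eqref{iso} give
\begin{align*} \int\rho^{-s}(1+a\zeta)|\xi|\,dx &\geq \frac n\alpha\int_0^\infty(1+a\zeta)\sigma^{-s}V dt \\ &= p\tau_*\int(1+a\zeta)\,d\mu - \frac n\alpha(1+a\zeta_\epsilon)\mathcal W . \end{align*}
The distribution of \( w \) on \( (0,\infty) \) is the measure \( -dV = n\tau t^{-1}V_\sigma\,dt + dW \), and \( (t\sigma^{-s})' = (1+s\tau)\sigma^{-s} \). Hence
\begin{align*} \int\rho^{-s}h(\zeta)w\,dx &= \int\tau h(\zeta)\,d\mu + h(\zeta_\epsilon)\int_0^\infty t\sigma^{-s}dW \\ &= \int\tau h(\zeta)\,d\mu - h(\zeta_\epsilon)(1+s\epsilon)\mathcal W . \end{align*}
We have the identity
\[ \tau_*(1+a\zeta)-\tau h(\zeta) = (1-C_1\tau)\zeta^2 + \big((a+1)\tau_*-1\big)\zeta , \]
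and the last term integrates to zero by \eqref{meanzero}. Since \( \frac n\alpha = p+O(n^{-1}) \), we arrive at
\begin{equation}\label{Ibound} \mathcal I \geq p(1-C_1\epsilon)\int\zeta^2d\mu + \big(p\epsilon(s-1-a) - C\epsilon^2 - Cn^{-1}\big)\mathcal W . \end{equation}

We now compare \( \int\rho^{-s}v\,dx \) with the Lorentz norm. Let \( V_v(t)=|\{v>t\}| \) and \( \Theta(t)=\int_0^t\sigma^{-s} \). By the layer cake formula and Young's inequality,
\begin{align} \Psi_*\omega_n^{s/n}\norm{u}_{p^\#,p}^p &= \frac{n}{n-s}\int_0^\infty\sigma^{-s}V_v^{1-s/n}V_\sigma^{s/n}dt \notag \\ &\leq \int\Theta(v)\,dx + s\tau_*\int_0^\infty\sigma^{-s}V_\sigma\,dt . \label{young} \end{align}
For \( t,w>0 \), the ratio \( \sigma(t)^{-s}/\sigma(w)^{-s} \) lies between \( 1 \) and \( (t/w)^{s\epsilon} \). Assume \( s\epsilon\leq1 \). Then \( y^{s\epsilon}-1\leq s\epsilon(y-1) \) for \( y\geq1 \) and \( 1-y^{s\epsilon}\leq-s\epsilon\log y \) for \( y\leq1 \). Since also \( -\int_x^1\log y\,dy\leq(1-x)^2 \) for \( 0\leq x\leq1 \), we get on \( \{w>0\} \)
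\[ \Theta(v)-\Theta(w)-\rho^{-s}(v-w) \leq \rho^{-s}w\int_1^{v/w}(y^{s\epsilon}-1)\,dy \leq s\epsilon\rho^{-s}\frac{(v-w)^2}{w} \leq s\epsilon\rho^{-s}Q . \]
On \( \{w=0\} \) we have \( v=0 \). Moreover \( (t\sigma^{-s}-\Theta)'=s\tau\sigma^{-s} \), so by \eqref{meanzero},
\[ \int\big(\rho^{-s}w-\Theta(w)\big)dx = s\int_0^\infty\tau\sigma^{-s}V dt = s\tau_*\int_0^\infty\sigma^{-s}V_\sigma\,dt - s\epsilon\mathcal W . \]
Substituting the last two displays into \eqref{young} gives
\begin{equation}\label{lorentz} \Psi_*\omega_n^{s/n}\norm{u}_{p^\#,p}^p \leq \int\rho^{-s}v\,dx + s\epsilon\int\rho^{-s}Q\,dx + s\epsilon\mathcal W . \end{equation}

We insert \eqref{Ibound} and \eqref{lorentz} into \eqref{integrated}. By \eqref{avalue}, \( \frac{(1+\lambda)s}{p\Psi_*} = p+O(n^{-1/2}) \), so the total coefficient of \( \mathcal W \) is at least
\[ p\epsilon\Big(\frac{p(m+1)}{2}-1\Big) - C\epsilon^2 - Cn^{-1/2}. \]
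This is positive if we first fix \( \epsilon \) small and then take \( n \) large. For the same choices, the coefficients of \( \int\zeta^2d\mu \) and \( \int\rho^{-s}Q\,dx \) are bounded below by a positive constant. By \eqref{critical}, \( (1+\lambda)\omega_n^{s/n}=\alpha^{-s}K^{-p} \). We conclude that
\begin{equation}\label{final} \alpha^{-s}\Big(\norm{\nabla^mu}_p^p - K^{-p}\norm{u}_{p^\#,p}^p\Big) \geq c\,\mathcal D, \qquad \mathcal D = \int\zeta^2d\mu+\int\rho^{-s}Q\,dx . \end{equation}
Since \( \mathcal D\geq0 \), this proves \eqref{euclid}.

To see that \( K \) cannot be lowered, fix \( n \), take \( \varphi\in C_c^\infty(\bbR) \) with \( \int|\varphi|^p=1 \), and let \( u_T=|x|^{-\alpha}\varphi(T^{-1}\log|x|) \). Each derivative falling on \( \varphi \) produces a factor \( T^{-1} \), so \( \norm{\nabla^mu_T}_p^p = n\omega_n\Lambda^pT+o(T) \) as \( T\to\infty \). By the Hardy-Littlewood rearrangement inequality,
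\[ \omega_n^{s/n}\norm{u_T}_{p^\#,p}^p \geq \int|u_T|^p|x|^{-s}dx = n\omega_nT , \]
and letting \( T\to\infty \) finishes the proof. \qed

\section{Proof of Theorem \ref{thm2}}

We keep \( \Psi \), \( Y \), and \( \epsilon \) from Section 2, and we enlarge \( n_0 \) so that \( n_0>\frac{2}{p-1} \). Constants may now also depend on \( (M,g) \), but not on \( u \). By density we may assume \( u \) is smooth and nonzero. Let \( \omega_nR^n \) be the volume of \( M \).

Let \( S_k \) be the symmetrization of \( \nabla^ku \), so that \( |S_k|\leq|\nabla^ku| \). By the Ricci identity, permuting the indices of \( \nabla^ku \) changes it by terms involving at most \( k-2 \) derivatives of \( u \), see \cite[Lemma A.1]{zeitler}. By induction,
\begin{equation}\label{ricci} |\nabla^ku|\leq C\sum_{i\leq k}|S_i|, \qquad |\nabla S_k-S_{k+1}|\leq C\sum_{i\leq k-1}|S_i| . \end{equation}
We replace \eqref{jet} by \( J_k(x,r)=(-r/\alpha)^kS_k(x) \). Because of their equivariance, the functions of Section 2.1 may be evaluated on this jet in any orthonormal frame. We define \( w,\sigma,\tau,\rho,\mu \), and \( \mathcal D \) as in Section 2.2, with \( dv_g \) in place of \( dx \), and we let
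\[ I_j=\int\sigma^jd\mu . \]

\medskip
\textbf{Step 1:} We have
\begin{equation}\label{finalM} \alpha^{-s}\Big(\norm{\nabla^mu}_p^p - K^{-p}\norm{u}_{p^\#,p}^p\Big) \geq c\,\mathcal D - CI_2 . \end{equation}

The geometry of \( \bbR^n \) entered the proof of \eqref{final} only through \eqref{chain} and \eqref{iso}. For \( r\leq R \) and \( k<m \), \eqref{ricci} gives \( |-\frac r\alpha\nabla J_k-J_{k+1}|\leq Cr^2|J'| \). We compute in an orthonormal frame which is parallel at the point considered. In place of \eqref{chain} we find
\[ \Big|\nabla w+\frac\alpha\rho\xi\Big|\leq C\rho w, \qquad \big|\dv\big(\rho^{1-s}Y(J')\big)+\alpha\rho^{-s}\mathcal N\big|\leq C\rho^{2-s}w . \]
Both errors contribute at most a multiple of
\begin{equation}\label{error} \int_M\rho^{2-s}w\,dv_g = \int_0^\infty\big(1+(s-2)\tau\big)\sigma^{2-s}V dt \leq CI_2 . \end{equation}

To replace \eqref{iso} we use a theorem of Druet \cite{druetiso}, see also Morgan-Johnson \cite{mj}. It states that if the scalar curvature of a closed manifold is less than \( n(n-1)K_0 \), then every set of sufficiently small volume has at least the perimeter of a ball of the same volume in the space form of curvature \( K_0 \). Consequently a set of volume \( V \) has perimeter at least \( n\omega_n^{1/n}V^{1-1/n}-CV^{1+1/n} \), and after increasing \( C \) this holds for every \( V \). Thus
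\[ \mathrm{Per}(\{w>t\})\geq \frac{nV}{\sigma}-C\sigma V_\sigma . \]
In the coarea formula the last term again contributes at most \( CI_2 \). Since \( |S_m|\leq|\nabla^mu| \), we obtain \eqref{finalM}.

\medskip
\textbf{Step 2:} For every \( \eta>0 \) there exists \( C_\eta \) such that
\begin{equation}\label{absorb} I_2\leq\eta\mathcal D+C_\eta\norm{u}_1^p . \end{equation}

Integrating \( (t\sigma^{n-s+j})' \) over \( (0,\infty) \) and applying the Cauchy-Schwarz inequality, we get for \( j>0 \)
\[ j\tau_*I_j = -(n-s+j)\int\zeta\sigma^jd\mu \leq (n-s+j)\,\mathcal D^{1/2}I_{2j}^{1/2}. \]
Fix a power of two \( j_0\geq np \). Using this for \( j=2,4,\dots,j_0/2 \) together with Young's inequality, we find \( I_2\leq\eta\mathcal D+C_\eta I_{j_0} \) for every \( \eta>0 \). Let \( Z=\sum_{k<m}\norm{S_k}_1 \). By Lemma \ref{A3}(i),
\[ \sigma(t)\leq C\min\big\{1,(Z^p/t)^{1/(np)}\big\}. \]
Since \( n-s+j_0>np \), this gives \( I_{j_0}\leq CZ^p \). Therefore
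\begin{equation}\label{absorb1} I_2\leq\eta\mathcal D+C_\eta Z^p . \end{equation}

The inequality \( V\leq\omega_n\sigma^n \) implies \( |\{\rho<r\}|\leq\omega_nr^n \) for all \( r \), so \( \int_M\rho^{-2/(p-1)}dv_g\leq C \). By H\"older's inequality, the definition of \( Q \), and \eqref{error},
\[ \norm{S_m}_1^p \leq C\int_M\rho^2|S_m|^pdv_g \leq C\int_M\rho^{2-s}(Q+C_1w)\,dv_g \leq C(\mathcal D+I_2). \]
By \eqref{ricci} and the compactness of the embedding \( W^{m,1}(M)\subset W^{m-1,1}(M) \), for every \( \eta'>0 \) we have
\[ Z^p\leq\eta'\norm{S_m}_1^p+C_{\eta'}\norm{u}_1^p \leq C\eta'(\mathcal D+I_2)+C_{\eta'}\norm{u}_1^p . \]
We substitute this into \eqref{absorb1} and take \( \eta' \) small depending on \( \eta \). As \( I_2 \) is finite and \( \eta \) is arbitrary, \eqref{absorb} follows.

\medskip
Combining \eqref{finalM} with \eqref{absorb} for small \( \eta \) proves \eqref{manifold}. Finally, suppose \eqref{manifold} holds with some \( K' \) in place of \( K \). Given \( u\in C_c^\infty(\bbR^n) \), we apply it to \( \delta^{-\alpha}u(x/\delta) \) in a normal coordinate chart. As \( \delta\to0 \), the \( L^1 \) norm tends to zero and the other two norms tend to the Euclidean norms of \( u \). So \eqref{euclid} holds with \( K' \), and \( K'\geq K \) by Theorem \ref{thm1}. \qed

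\appendix
\section{Technical Lemmas}

In this appendix constants depend only on \( m \) and \( p \). We write \( P=\mathrm{Id}-e\otimes e \).

\begin{lem}\label{A1}
The tensors \( T_{k,l}=\Sym(e^{\otimes(k-2l)}\otimes P^{\otimes l}) \), \( 0\leq2l\leq k \), form an orthogonal basis of the symmetric \( k \)-tensors fixed by \( O(n-1) \). We have
\[ |T_{k,l}|^2=\frac{4^l\,l!\,(k-2l)!}{k!}\Big(\frac{n-1}{2}\Big)_l \]
and
\[ \big(\nabla^k|x|^{-\alpha}\big)(e)=\sum_l\frac{(-1)^{k-l}k!}{(k-2l)!\,l!}\Big(\frac\alpha2\Big)_l(\alpha+2l)_{k-2l}\,T_{k,l}. \]
In particular \eqref{close} holds.
\end{lem}

\begin{proof}
Identify a symmetric \( k \)-tensor \( T \) with the polynomial \( T(h,\dots,h) \). The inner product of two such polynomials \( q_1,q_2 \) is then \( \frac1{k!}q_1(\partial)q_2 \). Write \( h=te+y \) with \( y\perp e \). The invariant polynomials of degree \( k \) are spanned by the \( t^{k-2l}|y|^{2l} \), which correspond to the \( T_{k,l} \). They are orthogonal because their degrees in \( t \) differ. Their norms follow from \( (\sum_i\partial_{y_i}^2)^l|y|^{2l}=4^ll!(\frac{n-1}2)_l \). The formula for the derivative is read off from
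\[ \big((1+t)^2+|y|^2\big)^{-\alpha/2}=\sum_{j,l\geq0}\frac{(-1)^{j+l}}{j!\,l!}\Big(\frac\alpha2\Big)_l(\alpha+2l)_j\,t^j|y|^{2l}. \]
For \( k=m \) the norm of the derivative is \( \Lambda \). Since \( \alpha/n\to1/p \), the term \( l=0 \) of \( \bar J_k \) is \( (1+O(n^{-1}))e^{\otimes k} \), and each term with \( l\geq1 \) has norm \( O(n^{-l/2}) \).
\end{proof}

\begin{lem}\label{A2}
There exists \( \delta_0=\delta_0(m,p)>0 \) such that the following hold for \( |\beta|\leq\delta_0 \) and \( 0\leq\tau\leq\delta_0 \).
\begin{enumerate}[(i)]
\item \( \Psi \) and \( Y \) are \( C^1 \) functions of \( J' \), and
\[ c|J'|^p\leq\Psi\leq C|J'|^p, \qquad \norm{d\Psi}+\norm{dY}\leq C|J'|^{p-1}, \qquad 0\leq E\Psi\leq C\Psi . \]
\item \( |\xi|\leq C|J|^p \) and \( |F-L^0|\leq C(\tau+|\beta|)|J|^p \) for all \( J\in\mathcal J \).
\item For \( |J-H|\leq\delta_0 \), the functions \( F \), \( \Psi \), and \( |\xi| \) are smooth in \( (J,\tau,\beta) \), and their derivatives of order at most three are bounded by \( C \) as multilinear forms.
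\item For \( |J-H|\leq\delta_0 \), the function
\[ \Div Y_{k,l}-J_0^{p+2l-k-1}\,n^{-l/2}(\tr^lJ_k)(J_1,\dots,J_1) \]
and its differential are \( O(n^{-1/2}) \).
\end{enumerate}
\end{lem}

\begin{proof}
Contracting indices of one tensor against indices of another is a bilinear map of norm at most \( 1 \). The trace is a linear map of norm at most \( \sqrt n \). For a scalar function \( \phi \), the vector \( D\phi \) is the sum over \( k \) of the contractions of \( J_{k+1} \) with \( \partial\phi/\partial J_k \), so it is estimated without loss in \( n \). Only \( \Div \) requires care. Write \( Y_{k,l}=\phi Z \), where
\[ \phi=\chi|J_0|^pJ_0^{2l-k-1}, \qquad Z=n^{-l/2}(\tr^{l-1}J_{k-1})(\,\cdot\,,J_1,\dots,J_1). \]
Then \( \Div Y_{k,l}=\langle D\phi,Z\rangle+\phi\Div Z \), and
\begin{align*} \Div Z &= n^{-l/2}(\tr^lJ_k)(J_1,\dots,J_1) \\ &\quad+(k-2l)\,n^{-l/2}\big\langle(\tr^{l-1}J_{k-1})(\,\cdot\,,\,\cdot\,,J_1,\dots,J_1),J_2\big\rangle , \end{align*}
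where the second term is absent if \( k=2l \). The first term comes from a multilinear map of norm at most \( 1 \). The second term and \( Z \) contain only \( l-1 \) traces, so they come from multilinear maps of norm at most \( Cn^{-1/2} \). This proves (iv).

It also shows that near \( H \), all functions in (iii) are obtained by composing a bounded number of bounded multilinear maps with fixed functions of real variables. The latter are smooth on the relevant ranges, because \( J_0 \), \( |J_k|^2 \), \( \Psi \), \( |D\Psi|^2 \), and \( 1+\tau E\Psi/\Psi \) stay between positive constants. This proves (iii).

On the support of \( \chi \) we have \( |J'|\leq C|J_0| \). Hence \( \Psi_k \) and \( Y_{k,l} \) are smooth away from \( J'=0 \), with
\[ |\Psi_k|+|Y_{k,l}|\leq C|J'|^p, \qquad \norm{d\Psi_k}+\norm{dY_{k,l}}\leq C|J'|^{p-1}, \qquad |\Div Y_{k,l}|\leq C|J|^p . \]
As \( p>1 \), they are \( C^1 \) everywhere. On the same support, \( E\Psi^0=\sum_{k<m}k|J_k|^p\geq c|J'|^p \), because \( \chi_0 \) vanishes on \( [0,\frac14] \). Thus \( E\Psi\geq0 \) for small \( \beta \). The rest of (i) and (ii) follows directly from these bounds.
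\end{proof}

\begin{lem}\label{A3}
Let \( X \) be \( \bbR^n \) or a closed \( n \)-dimensional Riemannian manifold, and let \( \epsilon\geq\frac1{np} \). Let \( G:X\times[0,R]\to[0,\infty) \) be Lipschitz and nondecreasing in its second variable. Assume that \( \Omega=\{G(\cdot,r)>0\} \) does not depend on \( r\in(0,R] \), is bounded and nonempty, and has volume at most \( \omega_nR^n \). Then there exist a locally Lipschitz function \( \sigma:(0,\infty)\to(0,R] \), a Borel function \( \tau:(0,\infty)\to[0,\epsilon] \), and a Lipschitz function \( w:X\to[0,\infty) \) with the following properties.
\begin{enumerate}[(i)]
\item \( t\sigma'=-\tau\sigma \) almost everywhere, \( t^\epsilon\sigma(t) \) is constant for large \( t \), and
\[ \omega_n\sigma(t)^n\leq t^{-1/p}\int_XG(\cdot,R)^{1/p}. \]
\item \( \{w>0\}=\Omega \), and \( w(x)=G(x,\sigma(w(x))) \) for \( x\in\Omega \).
\item The function \( W(t)=\omega_n\sigma(t)^n-|\{w\geq t\}| \) is nonnegative. Both \( W \) and the measure \( dW \) vanish on \( \{\tau<\epsilon\} \).
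\end{enumerate}
\end{lem}

\begin{proof}
For \( t>0 \) let \( A(r,t)=|\{G(\cdot,r)\geq t\}| \). This function is upper semicontinuous, nondecreasing in \( r \), nonincreasing in \( t \), and at most \( \omega_nR^n \). We may therefore define
\[ \sigma_0(t)=\max\{r\in[0,R] : A(r,t)\geq\omega_nr^n\}. \]
Then \( \sigma_0 \) is nonincreasing, upper semicontinuous, positive for small \( t \), and zero for large \( t \). By maximality and the monotonicity of \( A \) in \( r \),
\begin{equation}\label{Abound} A(r,t)\leq\omega_nr^n \quad\text{for } \sigma_0(t)\leq r\leq R, \text{ with equality at } r=\sigma_0(t). \end{equation}
Let
\[ \sigma(t)=\sup_{0<y\leq1}y^\epsilon\sigma_0(yt)=t^{-\epsilon}\sup_{0<t'\leq t}(t')^\epsilon\sigma_0(t'). \]
The first expression shows that \( \sigma \) is positive and nonincreasing, with \( \sigma_0\leq\sigma\leq R \). The second shows that \( t^\epsilon\sigma \) is nondecreasing and eventually constant. So \( \sigma \) is locally Lipschitz and \( 0\leq-t\sigma'/\sigma\leq\epsilon \). By \eqref{Abound} and Chebyshev's inequality, \( \sigma_0 \) satisfies the upper bound in (i). Since \( \epsilon\geq\frac1{np} \), so does \( \sigma \).

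For \( x\in\Omega \), the function \( t\mapsto G(x,\sigma(t)) \) is positive, continuous, and nonincreasing. It has a unique fixed point, which we call \( w(x) \). Let \( w=0 \) outside \( \Omega \). If \( w(x)\geq w(y)>0 \), then
\[ w(x)-w(y)\leq G\big(x,\sigma(w(y))\big)-G\big(y,\sigma(w(y))\big). \]
If \( w(y)=0 \), the same holds with \( R \) in place of \( \sigma(w(y)) \). Hence \( w \) is Lipschitz. Moreover \( \{w\geq t\}=\{G(\cdot,\sigma(t))\geq t\} \). By \eqref{Abound}, \( W \) is nonnegative and vanishes outside the open set \( U=\{\sigma>\sigma_0\} \).

By the upper semicontinuity of \( \sigma_0 \), the running supremum \( t^\epsilon\sigma \) is constant on each component \( U_i \) of \( U \). We define \( \tau=\epsilon \) on \( \bigcup_i\overline{U_i} \) and at points where \( \sigma \) is not differentiable, and \( \tau=-t\sigma'/\sigma \) elsewhere. Then (i) holds, since \( \bigcup_i\overline{U_i} \) differs from \( U \) by a countable set.

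Finally, \( W \) has locally bounded variation and vanishes at those endpoints of the \( U_i \) which lie in \( (0,\infty) \). So the series \( W=\sum_iW\mathbf 1_{U_i} \) converges in variation on compact intervals. Thus \( dW \) is carried by \( \bigcup_i\overline{U_i} \), which proves (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{alvino} A. Alvino, \emph{Sulla diseguaglianza di Sobolev in spazi di Lorentz}, Boll. Un. Mat. Ital. A (5) 14 (1977), 148--156.

\bibitem{aubin} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976), 573--598.

\bibitem{aubinli} T. Aubin and Y. Y. Li, \emph{On the best Sobolev inequality}, J. Math. Pures Appl. 78 (1999), 353--387.

\bibitem{carletti} L. Carletti, \emph{Attaining the optimal constant for higher-order Sobolev inequalities on manifolds via asymptotic analysis}, arXiv preprint, 2024.

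\bibitem{cr} L. Carletti and F. Robert, \emph{Optimal Sobolev inequalities of high order with \( L^2 \)-remainder}, arXiv preprint, 2025.

\bibitem{druetorder} O. Druet, \emph{Optimal Sobolev inequalities of arbitrary order on compact Riemannian manifolds}, J. Funct. Anal. 159 (1998), 217--242.

\bibitem{druetbest} O. Druet, \emph{The best constants problem in Sobolev inequalities}, Math. Ann. 314 (1999), 327--346.

\bibitem{druetiso} O. Druet, \emph{Sharp local isoperimetric inequalities involving the scalar curvature}, Proc. Amer. Math. Soc. 130 (2002), 2351--2361.

\bibitem{dhv} O. Druet, E. Hebey, and M. Vaugon, \emph{Sharp Sobolev inequalities with lower order remainder terms}, Trans. Amer. Math. Soc. 353 (2001), 269--289.

\bibitem{ekp} D. E. Edmunds, R. Kerman, and L. Pick, \emph{Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms}, J. Funct. Anal. 170 (2000), 307--355.

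\bibitem{fk} C. Farkas and S. Kaj\'ant\'o, \emph{Higher-order Sobolev and Rellich inequalities via iterated Talenti's principle}, arXiv:2509.19198.

\bibitem{ff} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

\bibitem{hebey} E. Hebey, \emph{Sharp Sobolev inequalities of second order}, J. Geom. Anal. 13 (2003), 145--162.

\bibitem{hv} E. Hebey and M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 57--93.

\bibitem{lieb} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{mazya} V. G. Maz'ya, \emph{Classes of domains and imbedding theorems for function spaces}, Soviet Math. Dokl. 1 (1960), 882--885.

\bibitem{mj} F. Morgan and D. L. Johnson, \emph{Some sharp isoperimetric theorems for Riemannian manifolds}, Indiana Univ. Math. J. 49 (2000), 1017--1041.

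\bibitem{mss} K. Morii, T. Sato, and Y. Sawano, \emph{Certain identities on derivatives of radial homogeneous and logarithmic functions}, arXiv:1606.06155.

\bibitem{oneil} R. O'Neil, \emph{Convolution operators and \( L(p,q) \) spaces}, Duke Math. J. 30 (1963), 129--142.

\bibitem{peetre} J. Peetre, \emph{Espaces d'interpolation et th\'eor\`eme de Soboleff}, Ann. Inst. Fourier 16 (1966), 279--317.

\bibitem{rs} P. Roychowdhury and D. Spector, \emph{On sharp constants in higher order Adams-Cianchi inequalities}, arXiv:2411.00293.

\bibitem{shafrir} I. Shafrir, \emph{The best constant in the embedding of \( W^{N,1}(\bbR^N) \) into \( L^\infty(\bbR^N) \)}, Potential Anal. 50 (2019), 581--590.

\bibitem{ss} I. Shafrir and D. Spector, \emph{Best constants for two families of higher order critical Sobolev embeddings}, Nonlinear Anal. 177 (2018), 753--769.

\bibitem{swanson} C. A. Swanson, \emph{The best Sobolev constant}, Appl. Anal. 47 (1992), 227--239.

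\bibitem{talenti} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976), 353--372.

\bibitem{zeitler} S. Zeitler, \emph{A sharp higher order Sobolev inequality on Riemannian manifolds}, arXiv preprint, 2024.

\end{thebibliography}

\end{document}
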